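\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\divi}{div}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Caff}{C^{\mathrm{aff}}}
\newcommand{\Hur}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Sigma Functions for Miura Curves:\\ Closed Formulas and Integrality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give closed formulas for Klein's fundamental form and for a symplectic basis of the first cohomology group of an arbitrary non-singular curve in the Miura canonical form. The coefficients are quadratic expressions, with integer coefficients, in the multiplication table of the coordinate ring. Existence was proved by Ayano for telescopic curves and by Komeda, Matsutani and Previato in general, but closed formulas were known only for plane curves. We then extend the Hurwitz integrality of the sigma function from telescopic curves to all curves, and find a necessary and sufficient condition for integrality at the prime $2$. For a telescopic curve $F_2=\dots=F_t=0$ the condition is that $\partial^t(F_2\cdots F_t)/\partial X_1\cdots\partial X_t$ vanish modulo $2$ on the curve.
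\end{abstract}

\section{Introduction}

Sigma functions are useful in the theory of Abelian functions because they can be computed from the equations of a curve. In this paper we make this computation explicit, over the integers, for every curve.

Let $C$ be a compact Riemann surface of genus $g\ge1$. The group $H^1(C,\C)$ is the space of second kind differentials modulo exact ones, and it carries the intersection form $\eta\circ\eta'=\sum_p\Res_p(\int\eta)\eta'$. A basis $\{du_i,dr_i\}$ is \emph{symplectic} if the $du_i$ are holomorphic and
\[du_i\circ du_j=dr_i\circ dr_j=0,\qquad du_i\circ dr_j=\delta_{ij}.\]
A \emph{fundamental form} is a symmetric meromorphic bilinear form on $C\times C$ which is holomorphic off the diagonal and equals $\bigl((s-s')^{-2}+\text{regular}\bigr)ds\,ds'$ near it, in a local coordinate $s$. Sigma functions are built from these two objects. We describe $C$ by the Miura canonical form \cite{Miura}, which applies to every curve with a marked point $\infty$, and we write $\lambda$ for the coefficients of the equations.

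For hyperelliptic curves both objects are given by classical formulas \cite{Baker}. Nakayashiki \cite{N1} constructed them for $(n,s)$-curves. Ayano \cite[Theorem 4.1]{Ayano} did so for telescopic curves, by showing that a linear system for the coefficients of the $dr_i$ has a solution in homogeneous polynomials of $\lambda$. Komeda, Matsutani and Previato \cite{KMP1,KMP2} gave an algebraic construction for all pointed curves, using the dual basis for the trace. Closed formulas were found by Suzuki \cite{Suzuki} for $(n,s)$-curves and by Eynard \cite{Eynard} for plane curves. The telescopic and general Miura cases are the open problem of \cite[Section 4]{Suzuki}. Theorem \ref{main} solves this problem. Its coefficients lie in $\Z[\lambda]$ and are read off from the traces of products of two multiplication matrices.

For a ring $O$, let $O\Hur{u}$ be the ring of series $\sum_m c_m\prod_i u_i^{m_i}/m_i!$ with $c_m\in O$. We call the $c_m$ the \emph{Hurwitz coefficients}. Using Nakayashiki's tau function formula \cite{N2}, \^Onishi \cite{Onishi} proved that $\sigma^2\in\Z[\lambda]\Hur{u}$ for $(n,s)$-curves, and that $\sigma$ itself is integral once certain coefficients are halved. Ayano \cite{Ayano2} extended this to telescopic curves, with sufficient conditions at $2$ obtained from a Jacobian determinant. For theta divisors that miss the origin there are earlier results of Barsotti and Breen; see the introduction of \cite{Onishi}. Sigma functions of arbitrary curves were defined in \cite{KS,N3,KMP2}. We prove the following.

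\begin{enumerate}
\item For every Miura curve, the sigma function with a suitable linear exponential factor lies in $\Z[\lambda]\Hur{u}$ (Theorem \ref{allH}).
\item If the Weierstrass semigroup is symmetric, then $\sigma^2\in\Z[\lambda]\Hur{u}$, and an explicit congruence modulo $2$ is \emph{necessary and sufficient} for $\sigma$ to be integral over a given integrally closed ring (Theorem \ref{symH} and Corollary \ref{tele}). In particular the converse of \^Onishi's theorem holds over such rings.
\item At each non-archimedean place at which $\lambda$ is integral, the analogous statements hold up to a constant factor for every Miura curve and every half-integer characteristic (Theorem \ref{allchar}).
\end{enumerate}

Section 2 fixes the notation for Miura curves. Section 3 constructs the holomorphic 1-forms, and Section 4 the second kind differentials and the fundamental form. Section 5 treats the sigma function, and Section 6 arbitrary half-integer characteristics. Two propositions which extend known results are proved in the Appendix.

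Throughout, $\N$ is the set of non-negative integers, $\Res$ without a subscript is the residue at $\infty$, and $L(D)$ is the space of meromorphic functions $f$ with $\divi f+D\ge0$.

\section{Miura canonical form}

Let $A_t=(a_1,\dots,a_t)$ be positive integers with greatest common divisor one. Put $\Psi(N)=\sum a_iN_i$ for $N\in\N^t$, and $H=\Psi(\N^t)$. Order $\N^t$ by $\Psi$; in case of a tie, the vector with the larger entry at the first differing place is the smaller one. Let $B(A_t)$ consist of the least elements of the fibres of $\Psi$. Let $V(A_t)$ consist of the componentwise minimal elements of $\N^t\setminus B(A_t)$. The equations are
\[F_M=X^M-X^L-\sum_{N\in B(A_t),\ \Psi(N)<\Psi(M)}\lambda^{(M)}_NX^N\qquad(M\in V(A_t)),\]
where $L\in B(A_t)$ and $\Psi(L)=\Psi(M)$. Let $R=\C[X]/(\{F_M\})$, and let $\bx=(x_1,\dots,x_t)$ be the image of $X$. We call $\lambda$ \emph{admissible} if the $\bx^N$, $N\in B(A_t)$, are linearly independent and the affine curve $\Caff$ defined by the $F_M$ is non-singular. We make no other assumption on $A_t$ or $\lambda$, apart from $g\ge1$.

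We use the following results of Miura, proved in \cite[Propositions 2.1, 2.2 and Lemma C.1]{Ayano}. For admissible $\lambda$, adding one point $\infty$ to $\Caff$ gives a compact Riemann surface $C$. The ring $R$ consists of the meromorphic functions with no pole outside $\infty$. The $\bx^N$, $N\in B(A_t)$, form a basis of $R$, and $\bx^N$ has a pole of order $\Psi(N)$. The set $B(A_t)$ is stable under adding $(1,0,\dots,0)$. In particular $\N\setminus H$ is the set of the $g$ gaps at $\infty$.

Put $n=a_1$ and $x=x_1$. For $0\le i<n$ let $h_i$ be the least element of $H$ congruent to $i$ modulo $n$, and let $e_i$ be the basis monomial with a pole of order $h_i$. Then $e_0=1$ and $R=\bigoplus_i\C[x]e_i$. Every integer $w$ can be written uniquely as $h_i+kn$ with $k\in\Z$, and we put
\[f_w=x^ke_i.\]
This function has order $-w$ at $\infty$, and $\{f_h\}_{h\in H}$ is the monomial basis of $R$. Let
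\[M_i(x)=\sum_{r\ge0}M_{i,r}x^r,\qquad e_ie_j=\sum_kM_i(x)_{kj}\,e_k,\]
be the matrix of multiplication by $e_i$.

Let $\Lambda=\Z[\lambda]$ be the ring of functions on the set of admissible $\lambda$ generated by the $\lambda^{(M)}_N$. Give $\lambda^{(M)}_N$ the degree $\Psi(M)-\Psi(N)$. The admissible set is stable under the corresponding scaling, so $\Lambda=\bigoplus_{k}\Lambda_k$ is graded, with $\Lambda_k=0$ for $k<0$. When one curve is fixed, elements of $\Lambda$ stand for their values.

As in \cite{Onishi,Ayano2}, we take a local parameter at $\infty$ of the form $z=\bx^N/\bx^{N'}$ with $\Psi(N')=\Psi(N)+1$.

\begin{proposition}\label{expansion}
(i) For $N\in\N^t$ we have $\bx^N=f_{\Psi(N)}+\sum_{h\in H,\,h<\Psi(N)}c_hf_h$ with $c_h\in\Lambda_{\Psi(N)-h}$. In particular $(M_{i,r})_{kj}\in\Lambda_{h_i+h_j-h_k-rn}$.

(ii) For $w\in\Z$ we have $f_w=z^{-w}(1+\sum_{k\ge1}c_kz^k)$ with $c_k\in\Lambda_k$.
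\end{proposition}

The proof is in Appendix A.

\section{Holomorphic 1-forms for Miura curves}

Let $\Tr$ be the trace from the function field of $C$ to $\C(x)$, extended to differentials by $\Tr(f\,dx)=\Tr(f)\,dx$. Let $e_0^*,\dots,e_{n-1}^*$ be the dual basis, $\Tr(e_ie_j^*)=\delta_{ij}$, which is obtained by inverting the matrix $(\tr M_iM_j)$. Put $\theta_i=e_i^*dx$; these differentials are also the starting point of \cite{KMP1,KMP2}. Every meromorphic differential $\eta$ satisfies
\begin{equation}\label{dual}
\eta=\sum_j\frac{\Tr(e_j\eta)}{dx}\,\theta_j .
\end{equation}
For $w\in\Z$ we define
\[du_w=-x^a\theta_i,\qquad\text{where } w=h_i-(a+1)n .\]
The set $W=\Z\setminus H$, consisting of the gaps and the negative integers, corresponds to $a\ge0$.

\begin{theorem}\label{first}
(i) For $v,w\in\Z$ we have $\Res f_v\,du_w=\delta_{vw}$, and
\[du_w=\sum_{k\ge w}b_{wk}z^{k-1}dz,\qquad b_{ww}=1,\quad b_{wk}\in\Lambda_{k-w}.\]

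(ii) The $du_w$ with $w\in W$ form a basis of the meromorphic differentials holomorphic on $\Caff$. Those for which $w$ is a gap form a basis of the holomorphic 1-forms on $C$.
\end{theorem}

\begin{proof}
(i) Let $f_v=x^{-b-1}e_j$. Since $\infty$ is the only point over $x=\infty$,
\[\Res f_v\,du_w=\Res_{x=\infty}\Tr(f_v\,du_w)=-\delta_{ij}\Res_{x=\infty}x^{a-b-1}dx=\delta_{vw}.\]
By Proposition \ref{expansion} (ii) we have a $z$-adically convergent expansion $z^{-k}=\sum_{v\le k}b_{vk}f_v$, with $b_{kk}=1$ and $b_{vk}\in\Lambda_{k-v}$. Hence $\Res z^{-k}du_w$ equals $b_{wk}$ for $k\ge w$, and zero for $k<w$.

(ii) By Dedekind's theorem on the different (see \cite[Sections 3.4, 3.5]{Sti}), $\eta$ is holomorphic on $\Caff$ if and only if $\Tr(f\eta)\in\C[x]dx$ for all $f\in R$. By (\ref{dual}) this means $\eta\in\bigoplus_j\C[x]\theta_j$. The second assertion follows because the orders $w-1$ of the $du_w$ at $\infty$ are distinct.
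\end{proof}

\section{Second kind differentials for Miura curves}

For integers $v=h_i-(a+1)n$ and $w=h_j-(b+1)n$, put
\begin{equation}\label{gamma}
\gamma_{vw}=\sum_{\substack{r,s\ge0\\ r+s=a+b+2}}(r-a-1)\,\tr\bigl(M_{i,r}M_{j,s}\bigr).
\end{equation}
For each gap $v$ we define
\begin{equation}\label{dr}
dr_v=\sum_{w\in W,\ -v\le w<v}\gamma_{vw}\,du_w .
\end{equation}
For $(p,p')\in C\times C$ we write $x=x(p)$, $y=x(p')$, $z=z(p)$, $z'=z(p')$, and put
\[\Omega(p,p')=\frac{\sum_i\theta_i(p)e_i(p')}{x-y},\qquad
\hat\omega(p,p')=d_{p'}\Omega(p,p')+\sum_{v\text{ gap}}du_v(p)\,dr_v(p').\]
The kernel $\Omega$ is of the type used in \cite{KMP2}, and takes the place of the determinant kernel of \cite{Ayano}. The new ingredient is the pair of formulas (\ref{gamma}), (\ref{dr}).

\begin{theorem}\label{main}
The following statements hold for every $A_t$ and every admissible $\lambda$.

(i) $\gamma_{vw}$ is a homogeneous polynomial in $\lambda$ of degree $v+w$ with integer coefficients. It vanishes if $v+w<0$, and $\gamma_{v,-v}=v$.

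(ii) $\hat\omega$ is a fundamental form.

(iii) $\{du_v,dr_v\}_{v\text{ gap}}$ is a symplectic basis of $H^1(C,\C)$.

(iv) Near $(\infty,\infty)$ we have
\[\hat\omega=\Bigl(\frac1{(z-z')^2}+\sum_{k,l\ge1}q_{kl}z^{k-1}z'^{\,l-1}\Bigr)dz\,dz',\qquad q_{kl}=q_{lk}\in\Lambda_{k+l}.\]
\end{theorem}

We prepare three lemmas. A prime on a matrix denotes $d/dx$.

\begin{lemma}\label{trace}
We have $\Tr(e_ie_j)=\tr(M_iM_j)$ and $\Tr(e_j\,de_i)=\tr(M_i'M_j)\,dx$.
\end{lemma}

\begin{proof}
Over a small disc without branch values we have $M_i=PD_iP^{-1}$. Here $D_i$ is the diagonal matrix of the branches of $e_i$, and $P$ is holomorphic and independent of $i$. This gives the first formula. Moreover $M_i'=PD_i'P^{-1}+[P'P^{-1},M_i]$, and $\tr([P'P^{-1},M_i]M_j)=0$ because $M_i$ and $M_j$ commute. Hence $\tr(M_i'M_j)=\tr(D_i'D_j)$.
\end{proof}

\begin{lemma}\label{df}
For $v\in\Z$ we have the finite expansion $df_v=-\sum_{w\in\Z}\gamma_{vw}du_w$. Moreover $\gamma_{vw}=\Res f_v\,df_w=-\gamma_{wv}$.
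\end{lemma}

\begin{proof}
For $f_v=x^{-a-1}e_i$, Lemma \ref{trace} gives
\[\Tr(e_j\,df_v)=\sum_{r,s}(r-a-1)\tr(M_{i,r}M_{j,s})\,x^{r+s-a-2}dx .\]
The expansion follows from (\ref{dual}). Theorem \ref{first} (i) then gives $\Res f_w\,df_v=-\gamma_{vw}$. Finally $\Res d(f_vf_w)=0$.
\end{proof}

\begin{lemma}\label{skew}
$\displaystyle d_{p'}\Omega(p,p')-d_p\Omega(p',p)=-\sum_{v,w\in W}\gamma_{vw}\,du_v(p)\,du_w(p')$.
\end{lemma}

\begin{proof}
Expand $e_i\,dx$ and $de_i$ by (\ref{dual}) and Lemma \ref{trace}. This gives
\[d_{p'}\Omega(p,p')=\sum_{i,j,r,s}\tr(M_{i,r}M_{j,s})\,\frac{y^{r+s}+r(x-y)y^{r+s-1}}{(x-y)^2}\,\theta_i(p)\theta_j(p').\]
The form $d_p\Omega(p',p)$ is the same sum with numerator $x^{r+s}+s(y-x)x^{r+s-1}$. For $k=r+s$ we have
\[\frac{y^k+r(x-y)y^{k-1}-x^k-s(y-x)x^{k-1}}{(x-y)^2}=-\sum_{\substack{a,b\ge0\\a+b=k-2}}(r-a-1)x^ay^b .\]
Indeed, after multiplication by $x-y$ both sides become $ry^{k-1}+sx^{k-1}-\sum_{c=0}^{k-1}x^cy^{k-1-c}$. The lemma now follows from (\ref{gamma}).
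\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
By Proposition \ref{expansion} (i), $\tr(M_{i,r}M_{j,s})$ lies in $\Lambda_{h_i+h_j-(r+s)n}$. In (\ref{gamma}) this degree is $v+w$. By Lemma \ref{df} and Proposition \ref{expansion} (ii), $\gamma_{v,-v}=\Res z^{-v}d(z^v)=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
By (i), the second term of $\hat\omega$ equals
\[\sum_{v,w\in W,\ v>w}\gamma_{vw}\,du_v(p)\,du_w(p').\]
Since $\gamma$ is skew-symmetric, Lemma \ref{skew} shows that $\hat\omega$ is symmetric.

The polar set of $\hat\omega$ is a divisor on $C\times C$, so it suffices to examine generic points of curves. The numerator of $\Omega$ is holomorphic on $\Caff\times\Caff$. On an unramified fibre $\{p_1,\dots,p_n\}$ of $x$, the matrix $(e_i^*(p_k))$ is the inverse transpose of $(e_i(p_k))$. Hence $\sum_ie_i^*(p_k)e_i(p_l)=\delta_{kl}$. Also $x-y$ vanishes to first order along each component of $\{x=y\}$. Therefore the only pole of $\Omega$ on $\Caff\times\Caff$ is the diagonal, and near a generic point of the diagonal $\Omega=(1/(x-y)+\text{regular})\,dx$.

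Next fix $p'\ne\infty$. At $p=\infty$ the differential $\theta_i=-du_{h_i-n}$ has order $h_i-n-1$. So $\theta_i/(x-y)$ has order $h_i-1$, which is non-negative for $i\ne0$. The term $i=0$ contributes $\theta_0\,dy/(x-y)^2$ to $d_{p'}\Omega$, and this has order $n-1$. Hence $\hat\omega$ has no pole along $\{\infty\}\times C$. By symmetry it has none along $C\times\{\infty\}$.

Thus, near any point of the diagonal, $(s-s')^2\hat\omega/(ds\,ds')$ is holomorphic. It equals $1$ on the diagonal, by continuity from generic points. Being symmetric, it is congruent to $1$ modulo $(s-s')^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
The only pole of $dr_v$ is $\infty$, so it has no residue and is of the second kind. By Lemma \ref{df},
\[\rho_v:=dr_v+df_v=-\sum_{s\in H}\gamma_{vs}du_s-\sum_{s\text{ gap},\ s\ge v}\gamma_{vs}du_s .\]
Since $\gamma_{v0}=\Res f_v\,d1=0$, the differential $\rho_v$ is holomorphic at $\infty$. For a gap $w$, the residue $\Res f_w\rho_v$ is $-\gamma_{vw}$ if $w\ge v$, and $0$ if $w<v$. For gaps $v,w$ we obtain
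\[du_v\circ dr_w=-\Res\Bigl(\int du_v\Bigr)df_w=\Res f_w\,du_v=\delta_{vw}.\]
For gaps $v<w$ we obtain
\[dr_v\circ dr_w=\Res f_v\,df_w-\Res f_v\rho_w+\Res f_w\rho_v=\gamma_{vw}-0-\gamma_{vw}=0 .\]
Clearly $du_v\circ du_w=0$. The intersection matrix is non-singular, so the $2g$ classes form a basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iv)]
Expand in the ring $\C((z))((z'))$. By Proposition \ref{expansion} (ii), $x-y=-y(1-x/y)$ is a unit of $\Lambda((z))((z'))$, and so is $z-z'$. By (i) and Theorem \ref{first}, all coefficients of $\hat\omega$ therefore lie in $\Lambda$. If $z$ and $z'$ have degree $-1$, every term of $\hat\omega$ has degree $0$. Hence $q_{kl}\in\Lambda_{k+l}$.
\end{proof}

\begin{example}
Let $x_2^2=P(x)=\sum P_kx^k$, with $P$ monic of degree $2g+1$. Then $\theta_1=dx/2x_2$ and $\tr(M_1(x)M_1(y))=P(x)+P(y)$. The partner of $-x^adx/2x_2$ is therefore
\[-\sum_{b>a}(b-a)P_{a+b+2}\,\frac{x^b\,dx}{2x_2},\]
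which is the classical formula \cite{Baker}.
\end{example}

\begin{example}
The sequence $(3,4,5)$ is not telescopic. Consider the curve $x_2^2=Qx_3$, $x_2x_3=PQ$, $x_3^2=Px_2$, where $Q=x+Q_0$ and $P$ is a monic quadratic in $x$. We have $\tr(M_i(x)M_i(y))=0$ for $i=1,2$, and
\[\tr(M_2(x)M_1(y))=P(x)Q(x)+P(y)Q(y)+P(x)Q(y).\]
Hence
\[du_1=-\frac{dx}{3x_2},\quad du_2=-\frac{dx}{3x_3},\quad dr_1=-\frac{x\,dx}{3x_3},\quad dr_2=-\frac{(2x+Q_0)\,dx}{3x_2}.\]
\end{example}

\section{Sigma functions for Miura curves}

Choose a canonical basis $\{\alpha_j,\beta_j\}$ of $H_1(C,\Z)$, and put
\[2\omega_1=\Bigl(\int_{\alpha_j}du_v\Bigr),\quad 2\omega_2=\Bigl(\int_{\beta_j}du_v\Bigr),\quad -2\eta_1=\Bigl(\int_{\alpha_j}dr_v\Bigr),\quad \tau=\omega_1^{-1}\omega_2 .\]
The Abel--Jacobi map lets us read $u=(u_w)_{w\text{ gap}}\in\C^g$ as a divisor class of degree zero. Let $D$ be a divisor of degree $g-1$. By Riemann's theorem there is a characteristic $\delta=(\delta',\delta'')\in\mathbb{R}^{2g}$, unique modulo $\Z^{2g}$, such that $\theta[\delta]((2\omega_1)^{-1}u,\tau)$ vanishes exactly when the class $D-u$ is effective. It is half-integral if and only if $2D$ is canonical, and every half-integer characteristic arises in this way.

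\begin{definition}
$\displaystyle\sigma_D(u)=\exp\Bigl(\tfrac12\,{}^tu\,\eta_1\omega_1^{-1}u\Bigr)\,\theta[\delta]\bigl((2\omega_1)^{-1}u,\tau\bigr)$.
\end{definition}

Up to a constant, $\sigma_D$ depends only on the class of $D$. Let $d$ be the multiplicity of $\infty$ in $D$. If $2D$ is canonical, then $\sigma_D$ is even or odd. In that case let $\phi_D=z^{2d}(1+\cdots)dz$ be the differential with divisor $2D$, and define $\varepsilon_k$ by
\begin{equation}\label{eps}
d\log\frac{\phi_D}{z^{2d}dz}=\sum_{k\ge1}\varepsilon_kz^{k-1}dz .
\end{equation}
If $\phi_D/dz$ has coefficients in a ring $O$, then $\varepsilon_k\in O$. Moreover,
\begin{equation}\label{odd}
\text{all }\varepsilon_k\in2O\iff\text{all odd powers of $z$ in $\phi_D/dz$ have coefficients in }2O,
\end{equation}
since both sides say that the derivative of $\phi_D/(z^{2d}dz)$ lies in $2O[[z]]$.

List $W$ in decreasing order, $w_1>w_2>\cdots$, so that $w_i=g-i$ for $i>g$. Let $\mu$ be the partition with parts $\mu_i=w_i-g+i$. Put
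\[D_0=\divi(du_{w_1})-(g-1)\infty .\]
By the Riemann--Roch theorem, $\sigma_{D_0}$ vanishes exactly on the sums $\sum_{j=1}^{g-1}\int_\infty^{p_j}du$. The semigroup $H$ is called \emph{symmetric} if $w_1=2g-1$; telescopic semigroups are symmetric. In that case $D_0=(g-1)\infty$ and $\phi_{D_0}=du_{2g-1}$, so that $\varepsilon_k\in\Lambda_k$.

For a partition $\nu$, let $S_\nu(T)$ be the Schur function written in the variables $T_k=p_k/k$, where $p_k$ is the $k$-th power sum. Its Hurwitz coefficients are the values of an irreducible character of a symmetric group, so they are integers \cite[I.7]{Mac}. The hook lengths of $\mu$ are the positive differences $w-h$ with $w\in W$, $h\in H$, and these are gaps. By the Murnaghan--Nakayama rule, $S_\mu$ involves only the $T_w$ with $w$ a gap. By the same rule, its Hurwitz coefficient at the cycle type formed by the diagonal hooks is $\pm1$.

\begin{theorem}\label{allH}
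For every Miura curve there are a constant $c\ne0$ and a linear form $\ell(u)$ such that
\[c\,e^{-\ell(u)}\sigma_{D_0}(u)=S_\mu(u)+\sum_{\sum wm_w>|\mu|}c_m\prod_w\frac{u_w^{m_w}}{m_w!},\qquad c_m\in\Lambda_{\sum wm_w-|\mu|}.\]
\end{theorem}

\begin{theorem}\label{symH}
Let $H$ be symmetric, and let $\sigma=c\,\sigma_{D_0}=S_\mu(u)+\cdots$.

(i) We have $\sigma^2\in\Lambda\Hur{u}$ and $\sigma\in\Lambda[\varepsilon_v\varepsilon_w/4: v,w\text{ gaps}]\Hur{u}$.

(ii) Fix a curve, and let $O\subset\C$ be an integrally closed ring containing its coefficients $\lambda$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] $\sigma\in O\Hur{u}$.
\item[(b)] $\varepsilon_w\in2O$ for every gap $w$.
\item[(c)] All odd powers of $z$ in $du_{2g-1}/dz$ have coefficients in $2O$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{tele}
Let $A_t$ be telescopic, with equations $F_2,\dots,F_t$, and write
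\[\frac{\partial^t(F_2\cdots F_t)}{\partial X_1\cdots\partial X_t}(\bx)=\sum_{h\in H}\kappa_hf_h,\qquad\kappa_h\in\Lambda .\]
For $O$ as in Theorem \ref{symH} (ii), we have $\sigma\in O\Hur{u}$ if and only if $\kappa_h\in2O$ for all $h$.
\end{corollary}

For the proofs we need the tau function formula and two lemmas. Call $\psi_1,\psi_2,\dots$ an \emph{adapted basis} for $D$ if, for some $N_0\ge g$, the functions $\psi_1,\dots,\psi_{N_0}$ form a basis of $L(D+N_0\infty)$, while for $i>N_0$ we have $\psi_i\in L(D+i\infty)$ and $z^d\psi_i=z^{-i}(1+\cdots)$. Write $z^d\psi_i=\sum_m\xi_{m,i}z^m$, and put
\[\xi_\nu=\det(\xi_{\nu_k-k,\,i})_{1\le k,i\le N},\qquad Z(T)=\sum_\nu\xi_\nu S_\nu(T).\]
Here $N$ is any integer at least $N_0$ and at least the length of $\nu$; expansion along the last row shows that the choice does not matter. Put also
\[q(T)=\sum_{k,l}q_{kl}T_kT_l,\qquad U_w(T)=\sum_{k\ge w}b_{wk}T_k\quad(w\text{ a gap}).\]

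\begin{proposition}\label{tau}
There are constants $c\ne0$ and $\varepsilon_1,\varepsilon_2,\dots$ such that
\[Z(T)=c\,\exp\Bigl(-\frac12\sum_k\varepsilon_kT_k+\frac12q(T)\Bigr)\,\sigma_D(U(T)).\]
If $2D$ is canonical, the $\varepsilon_k$ are those of (\ref{eps}).
\end{proposition}

This is a form of Nakayashiki's formula \cite{N2,N3}; see \cite{AN} for telescopic curves. We prove it in Appendix B, because we need the exact linear term.

We use the following elementary facts. The ring $O\Hur{T}$ is stable under $O$-linear substitutions, and its elements with constant term $1$ are units. For $a\in O$ it contains $e^{aT_k}$, $e^{aT_kT_l}$ and $e^{aT_k^2/2}$. Hence $e^{\pm q(T)/2}\in\Lambda\Hur{T}$.

Now set $T_k=0$ for all $k\in H$. Then $u=U(T)$ is a unitriangular change of variables over $\Lambda$. Let $\ell(u)$ be the linear form $\frac12\sum_{w\text{ gap}}\varepsilon_wT_w$.

\begin{lemma}\label{integral}
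Let $O$ contain the coefficients $\lambda$, and suppose that $D$ has an adapted basis in $O((z))$. Then $Z\in O\Hur{T}$ and $c\,e^{-\ell(u)}\sigma_D(u)\in O\Hur{u}$.
\end{lemma}

\begin{proof}
All $\xi_\nu$ lie in $O$, which gives the first claim. By Proposition \ref{tau}, the second series is the restriction of $e^{-q(T)/2}Z(T)$ to the gap variables.
\end{proof}

The next lemma gives the necessity of our conditions.

\begin{lemma}\label{discs}
Let $O$ be a valuation ring of $\C$, and let $L=\sum_{k=1}^rL_kT_k$ with $L_k\in\C$. Suppose that $F$ and $e^LF$ lie in $O\Hur{T_1,\dots,T_r}$, and that some $L_k\notin O$. Then there is a non-unit $\pi\in O$ such that every Hurwitz coefficient of $F$ lies in $\bigcap_{m}\pi^mO$.
\end{lemma}

\begin{proof}
Renumber the variables so that $L_k/L_1\in O$ for all $k$, and put $\pi=1/L_1$. For $P\in\C[X_1,\dots,X_r]$ let $\langle P\rangle=(P(\partial/\partial T)F)(0)$. Put $Y_k=X_k+L_k$. The hypotheses say that $\langle P\rangle\in O$ both for $P\in O[X]$ and for $P\in O[Y]$.

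We have $\pi Y_1-\pi X_1=1$, so both $\pi X_1$ and $\pi Y_1$ lie in $O[X]\cap O[Y]$. The binomial expansion of $(\pi Y_1-\pi X_1)^{2m}$ therefore gives
\[1=P_1+P_2,\qquad P_1\in\pi^mO[X],\quad P_2\in\pi^mO[Y].\]
If $P$ is a monomial in $X$ of degree $e$, then $\pi^eP\in O[Y]$. Hence $\langle P\rangle=\langle PP_1\rangle+\langle PP_2\rangle\in\pi^{m-e}O$ for every $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allH}]
For $D_0$ we have $d=w_1-g$. By Theorem \ref{first}, the functions $\psi_i=du_{w_i}/du_{w_1}$ form an adapted basis, and
\[z^d\psi_i=z^{\mu_i-i}\Bigl(1+\sum_{k\ge1}c_{ik}z^k\Bigr),\qquad c_{ik}\in\Lambda_k .\]
Hence $\xi_\nu\in\Lambda_{|\nu|-|\mu|}$ and $\xi_\mu=1$. If $\nu_k<\mu_k$ for some $k$, the matrix defining $\xi_\nu$ has a zero block of size $(N-k+1)\times k$, so $\xi_\nu=0$. Thus
\begin{equation}\label{lead}
Z=S_\mu+\sum_{|\nu|>|\mu|}\xi_\nu S_\nu\in\Lambda\Hur{T}.
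\end{equation}
Give $T_k$ and $u_k$ the degree $-k$. Then $Z$, $q$ and $U_w$ are homogeneous of degrees $-|\mu|$, $0$ and $-w$. Restricting $e^{-q/2}Z$ to the gap variables, as in Lemma \ref{integral}, proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symH}]
(i) Let $\tilde\sigma=e^{-\ell}\sigma\in\Lambda\Hur{u}$. The form $2\ell$ has coefficients in $\Lambda$, so $\sigma^2=e^{2\ell}\tilde\sigma^2\in\Lambda\Hur{u}$.

The series $\sigma$ is even or odd, and the part of $\tilde\sigma$ of the same parity is $\sigma\cosh\ell$. Hence $\sigma\cosh\ell\in\Lambda\Hur{u}$. In the variables $T_w$, the Hurwitz coefficients of $\cosh\ell$ are monomials of even degree in the $\varepsilon_w/2$, and its constant term is $1$. Dividing by $\cosh\ell$ gives the second assertion.

(ii) By (\ref{odd}), (c) implies (b). By (i), (b) implies (a). Assume (a). By Proposition \ref{tau}, both $Z(T)$ and
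\[\exp\Bigl(\frac12\sum_k\varepsilon_kT_k\Bigr)Z(T)=e^{q(T)/2}\sigma(U(T))\]
lie in $O\Hur{T}$. Take any $r\ge2g-1$, and set $T_k=0$ for $k>r$. By (\ref{lead}), $Z$ still has a Hurwitz coefficient $\pm1$. By Lemma \ref{discs}, each $\varepsilon_k/2$ with $k\le r$ lies in every valuation ring of $\C$ containing $O$. So it is integral over $O$, and therefore belongs to $O$. Now (\ref{odd}) gives (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{tele}]
We recall some facts from \cite[Sections 2, 3]{Ayano} and \cite[Section 3]{Ayano2}. Let $d_i=\gcd(a_1,\dots,a_i)$. The top degree part of $F_i$ in $X$ is $X_i^{d_{i-1}/d_i}$ minus a monomial in $X_1,\dots,X_{i-1}$. Every $\lambda$ defining a non-singular curve is admissible. Let $G_j$ be the matrix $(\partial F_i/\partial X_k)$ with the $j$-th column deleted. Then $(-1)^jdx_j/\det G_j$ is independent of $j$ and has divisor $(2g-2)\infty$.

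The top degree part of $G_1$ is triangular, so $\det G_1$ has leading coefficient $\prod d_{i-1}/d_i=a_1$ in $z$. Hence
\begin{equation}\label{jac}
dx_j=(-1)^j\det G_j(\bx)\,du_{2g-1}.
\end{equation}
The constant terms of the $F_i$ are free, so admissible $\lambda$ are dense by Sard's theorem. Thus $\Lambda$ is a polynomial ring.

Reduce modulo $2$, and work over an algebraic closure of $\mathbb{F}_2(\lambda)$. Choose $j$ with $a_j$ odd. Put $J=\det G_j$ and $\Phi=du_{2g-1}/dz$, and let a dot denote $d/dz$. By (\ref{jac}) we have $\dot x_j=J\Phi$, and this is non-zero. Since $\ddot x_j=0$ in characteristic $2$, we get $\dot\Phi/\Phi=\dot J/J$.

On the open set $J\ne0$ of affine space, $Y=(X_j,F_2,\dots,F_t)$ is a system of \'etale coordinates, and $dY_1\wedge\dots\wedge dY_t=J\,dX_1\wedge\dots\wedge dX_t$. The Cartier operator on $t$-forms is independent of the coordinates \cite[Theorem 7.2]{Katz}. In characteristic $2$ it is given by
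\[f\,dY_1\wedge\dots\wedge dY_t\ \longmapsto\ (\partial_{Y_1}\cdots\partial_{Y_t}f)^{1/2}\,dY_1\wedge\dots\wedge dY_t .\]
We apply it to $F_2\cdots F_t\,dX_1\wedge\dots\wedge dX_t$ in both coordinate systems; for $t=2$ this is the computation of St\"ohr and Voloch \cite{SV}. With $\kappa=\partial_{X_1}\cdots\partial_{X_t}(F_2\cdots F_t)$ we obtain
\[\kappa=J^2\,\partial_{Y_1}\cdots\partial_{Y_t}(Y_2\cdots Y_t/J).\]
On the curve $Y_2=\dots=Y_t=0$ the right side is $J^2\partial_{Y_1}(1/J)=\partial_{Y_1}J$. The chain rule gives $\dot J=\kappa\,\dot x_j=\kappa J\Phi$. Therefore
\[\sum_k\varepsilon_kz^{k-1}\equiv\kappa(\bx)\,\Phi\pmod{2\Lambda((z))}.\]
The series $\Phi$ is a unit of $\Lambda((z))$, and the $f_h$ have distinct orders and leading coefficient $1$. So all $\varepsilon_k$ lie in $2O$ if and only if all $\kappa_h$ do. Theorem \ref{symH} (ii) and (\ref{odd}) finish the proof.
\end{proof}

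\begin{example}
For an $(n,s)$-curve, $\kappa\equiv\sum_{i,j\text{ odd}}\lambda_{i,j}X_1^{i-1}X_2^{j-1}$ modulo $2$. So $\sigma\in O\Hur{u}$ if and only if $\lambda_{i,j}\in2O$ whenever $i$ and $j$ are both odd. The sufficiency is \^Onishi's theorem \cite{Onishi}.
\end{example}

\begin{example}
Let $A_3=(4,6,5)$, and let $-\lambda^{(i)}_{j_1,j_2,j_3}$ be the coefficient of the lower term $X_1^{j_1}X_2^{j_2}X_3^{j_3}$ in $F_i=X_i^2-\cdots$. The top degree parts are $X_2^2-X_1^3$ and $X_3^2-X_1X_2$. The only monomial of degree at most $22$ with all exponents odd is $X_1X_2X_3$. Hence $\sigma\in O\Hur{u}$ is equivalent to the single condition
\[\lambda^{(2)}_{0,0,1}+\lambda^{(2)}_{0,1,1}\lambda^{(3)}_{1,0,0}+\lambda^{(2)}_{1,1,0}\lambda^{(3)}_{0,0,1}+\lambda^{(2)}_{1,0,1}\lambda^{(3)}_{0,1,0}+\lambda^{(2)}_{0,1,0}\lambda^{(3)}_{1,0,1}\in2O .\]
The sufficient conditions of \cite{Ayano2}, by contrast, halve individual coefficients.
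\end{example}

\begin{remark}
The criterion does not depend on our choice of $\hat\omega$. Any other fundamental form whose coefficients $q_{kl}$ lie in $\Lambda$, such as the one in \cite{Onishi}, differs from $\hat\omega$ by $\sum k_{vw}du_v(p)du_w(p')$ with $k_{vw}=k_{wv}$. Taking residues against $f_v(p)f_w(p')$ shows that $k_{vw}\in\Lambda$. So $\sigma$ is multiplied by a unit of $\Lambda\Hur{u}$. A unitriangular change of the $du_w$ over $\Lambda$ is also harmless.

Theorem \ref{symH} determines the ring generated by $\lambda$ and the Hurwitz coefficients of $\sigma$ up to integral closure. We do not determine this ring itself.
\end{remark}

\section{Sigma functions with half-integer characteristics}

If $H$ is not symmetric, $2D_0$ is not canonical, and Theorem \ref{allH} involves a linear factor. We now treat all half-integer characteristics on an arbitrary Miura curve, with no such factor.

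Let $|\cdot|$ be a non-archimedean absolute value on the field $\C$ for which all coefficients $\lambda$ have absolute value at most $1$. Let $O$ be its valuation ring. A point $P\in\Caff$ is \emph{integral} if $x(P)\in O$.

\begin{theorem}\label{allchar}
Let $2D$ be canonical.

(i) The Hurwitz coefficients of $\sigma_D^2$ are bounded for $|\cdot|$.

(ii) The class of $D$ contains a divisor supported on $\infty$ and integral points. For any such $D$ we have $\phi_D\in O((z))dz$. The Hurwitz coefficients of $\sigma_D$ are bounded if and only if all odd powers of $z$ in $\phi_D/dz$ have coefficients in $2O$. In particular they are bounded if $|2|=1$.
\end{theorem}

\begin{corollary}\label{global}
If the coefficients $\lambda$ are algebraic integers and $2D$ is canonical, then the Hurwitz coefficients of some non-zero constant multiple of $\sigma_D^2$ are all algebraic integers.
\end{corollary}

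We need two lemmas.

\begin{lemma}\label{move}
Every divisor is linearly equivalent to one supported on $\infty$ and integral points.
\end{lemma}

\begin{proof}
It suffices to treat a non-integral point $P$. Take $h\ge2g$, so that $h,h+1\in H$. Choose $\alpha,\beta$ with $\max(|\alpha|,|\beta|)=1$ such that $f=\alpha f_h+\beta f_{h+1}$ vanishes at $P$. The norm $\mathrm{N}(f)$, the determinant of multiplication by $f$, lies in $O[x]$. Its roots are the values of $x$ at the zeros of $f$, counted with multiplicity.

The expansions at $\infty$ show that $\mathrm N(f)=\pm\beta^nx^{h+1}+\cdots$ and $\mathrm N(f_h)=\pm x^h+\cdots$. Since $x(P)\notin O$, we must have $|\beta|<1$, and hence $|\alpha|=1$. Modulo the maximal ideal, $\mathrm N(f)\equiv\alpha^n\mathrm N(f_h)$ has degree $h$. So $\mathrm N(f)$ has $h$ roots in $O$, and $x(P)$ is its only other root. Thus $P$ is a simple zero of $f$, and all other zeros are integral.
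\end{proof}

\begin{lemma}\label{basis}
Let $O'\subset\C$ be a ring containing $\lambda$, with fraction field $K$. Let $D$ be a divisor of degree $g-1$, rational over $K$, with $x(P)\in O'$ for each finite point $P$ of $D$.

(i) $D$ has an adapted basis in $O'((z))$.

(ii) If $O'=O$ and $2D$ is canonical, then $\phi_D\in O((z))dz$.
\end{lemma}

\begin{proof}
Choose a monic $\chi\in O'[x]$ with $\divi\chi\ge\pm D$ on $\Caff$. It is a unit of $O'((z))$ with leading coefficient $1$.

(i) Take $N_0$ large, and put $\psi_i=\chi f_{i+d-n\deg\chi}$ for $i>N_0$. For $i\le N_0$ take a $K$-rational basis of $L(D+N_0\infty)$. Each $\chi\psi_i$ is then a finite $K$-linear combination of the $f_h$, $h\in H$. After scaling, it lies in $O'((z))$, and so does $\psi_i$.

(ii) The differential $\chi^2\phi_D$ is holomorphic on $\Caff$, and $\chi^2du_{w_1}/\phi_D\in R$. By Theorem \ref{first} and Proposition \ref{expansion}, both have bounded Laurent coefficients. Both have leading coefficient $1$, and their product $\chi^4du_{w_1}$ has coefficients in $O$. The supremum norm on bounded Laurent series is multiplicative, so both factors have norm $1$.
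\end{proof}

\begin{proof}[Proof of Theorem \ref{allchar}]
Choose $D$ as in Lemma \ref{move}. By Lemmas \ref{basis} and \ref{integral}, we have $\varepsilon_k\in O$, $Z\in O\Hur{T}$ and $ce^{-\ell}\sigma_D\in O\Hur{u}$. Since $e^{2\ell}\in O\Hur{u}$, this proves (i). If all $\varepsilon_k\in2O$, then $e^\ell\in O\Hur{u}$, and so $c\sigma_D\in O\Hur{u}$.

Conversely, suppose that the Hurwitz coefficients of $\sigma_D$ are bounded. By Proposition \ref{tau}, for some constant $c'\ne0$ both $c'Z$ and $c'\exp(\frac12\sum\varepsilon_kT_k)Z$ lie in $O\Hur{T}$. For $r\ge2g-1$, the restriction of $Z$ to $T_1,\dots,T_r$ is non-zero, because $U$ is invertible on the gap variables. For a non-unit $\pi\in O$ we have $\bigcap_m\pi^mO=0$. Lemma \ref{discs} therefore gives $\varepsilon_k\in2O$ for all $k\le r$. Now apply (\ref{odd}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
The curve and the $2$-torsion points of its Jacobian are defined over $\overline{\mathbb{Q}}$. So we may assume that $\lambda$, the points of $D$ and $\phi_D$ are rational over a number field $K$. Choose an integer $m\ge1$ such that $O'=O_K[1/m]$ contains $x(P)$ for every finite point $P$ of $D$.

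Each absolute value of $K$ extends to $\C$. Lemma \ref{basis} (ii), applied at the primes not dividing $m$, gives $\varepsilon_k\in O'$. Lemmas \ref{basis} (i) and \ref{integral} then give $(c\sigma_D)^2\in O'\Hur{u}$. By Theorem \ref{allchar} (i), its coefficients are bounded at the finitely many primes dividing $m$. Multiplying by a power of $m$ completes the proof.
\end{proof}

\begin{remark}
When $|2|<1$, the condition in Theorem \ref{allchar} (ii) implies that the reduction of $\phi_D$ is annihilated by the Cartier operator. It may be compared with the canonical theta characteristic in characteristic $2$, which is half the divisor of an exact differential \cite{Mumford}.
\end{remark}

\vspace{3ex}
\noindent{\Large\bf Appendix}

\appendix

\section{Proof of Proposition \ref{expansion}}

For telescopic curves see \cite{Ayano2}.

(i) We use induction on the well-ordered set $\N^t$. There is nothing to prove if $N\in B(A_t)$. Otherwise $N=M+N'$ with $M\in V(A_t)$ and $N'\in\N^t$, and
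\[\bx^N=\bx^{L+N'}+\sum_K\lambda^{(M)}_K\bx^{K+N'}.\]
All exponents on the right are smaller than $N$, and $\Psi(L+N')=\Psi(N)$. The identity is homogeneous when $\deg x_i=a_i$. So the induction hypothesis gives (i).

(ii) By (i), the quotient of two monomials with the same value of $\Psi$ takes the value $1$ at $\infty$. Hence every monomial, and every $f_w$, has leading coefficient $1$ in $z$.

Let $\mathcal S_e$ be the additive group of fractions $P(\bx)/\bx^N$, where $P\in\Lambda[X]$ is homogeneous of degree $e+\Psi(N)$. Suppose that $f=P(\bx)/\bx^N\in\mathcal S_e$ has order at least $-m$ at $\infty$ for all admissible $\lambda$. By (i) we can write $P(\bx)=\sum_hc_hf_h$ with $c_h\in\Lambda_{e+\Psi(N)-h}$, where we put $c_h=0$ for $h\notin H$. The assumption forces $c_h=0$ for $h>m+\Psi(N)$. So the coefficient of $z^{-m}$ in $f$ is $c=c_{m+\Psi(N)}\in\Lambda_{e-m}$. Then $f-cz^{-m}$ again lies in $\mathcal S_e$, and has order at least $-m+1$. Starting from $f_w\in\mathcal S_w$ and iterating, we obtain (ii). \hfill$\square$

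\section{Proof of Proposition \ref{tau}}

Let $\omega$ be the fundamental form with vanishing $\alpha$-periods, and put $dv=(2\omega_1)^{-1}du$. The difference $\omega-\hat\omega$ is holomorphic. Comparing $\alpha$-periods in $p'$ gives
\[\omega=\hat\omega+{}^tdu(p)\,\eta_1\omega_1^{-1}\,du(p').\]
Let $Q_{kl}$ be the coefficients of $\omega$ corresponding to the $q_{kl}$, and let $Q(T)=\sum Q_{kl}T_kT_l$. Then
\begin{equation}\label{Q}
Q(T)=q(T)+{}^tU(T)\,\eta_1\omega_1^{-1}\,U(T).
\end{equation}

We use the standard properties of the prime form $E(p,p')$ \cite[Chapter II]{Fay}. It is a skew-symmetric $(-\frac12,-\frac12)$-form on the universal cover. It vanishes, to first order, exactly over the diagonal, and $\omega=d_pd_{p'}\log E$. As a form in $p$, $E^2$ is invariant along $\alpha_k$, and along $\beta_k$ it is multiplied by $\exp(-2\pi i\tau_{kk}-4\pi i\int_{p'}^pdv_k)$. Near $(\infty,\infty)$ we have $E=(z'-z)\tilde E(z,z')/\sqrt{dz\,dz'}$, with $\tilde E$ symmetric and $\tilde E(z,z)=1$. Hence
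\begin{equation}\label{E}
\log\tilde E(z,z')=\hat Q(z,z')-\tfrac12\hat Q(z,z)-\tfrac12\hat Q(z',z'),
\end{equation}
where $\hat Q(z,z')=\sum Q_{kl}z^kz'^{\,l}/(kl)$.

For $N\ge N_0$ put
\[\Delta=\det(\psi_i(p_j))_{1\le i,j\le N},\qquad
\Theta=\theta[\delta]\Bigl(\sum_{j=1}^N\int_\infty^{p_j}dv\Bigr)\frac{\prod_{i<j}E(p_i,p_j)}{\prod_jE(p_j,\infty)^N}.\]
In the variable $p_1$, $\Theta^2$ is a meromorphic differential on the universal cover. Its multipliers are $e^{4\pi i\delta_k'}$ along $\alpha_k$ and $e^{-4\pi i\delta_k''}$ along $\beta_k$, because the remaining factors from $\theta$ and $E$ cancel.

Let $p_2,\dots,p_N$ be generic. Since $\dim L(D+N\infty)=N$, the space $L(D+N\infty-p_2-\dots-p_N)$ has dimension one, and it is spanned by $\Delta$ as a function of $p_1$. Thus
\[\divi\Delta=-D-N\infty+p_2+\dots+p_N+D',\]
where $D'$ is effective, non-special and of degree $g$. The theta factor vanishes exactly when the class $D'-p_1$ is effective, and by Riemann's theorem its divisor is $D'$. So $\Theta^2/\Delta^2$ has divisor $2D$ in $p_1$.

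A differential with given divisor and given multipliers is unique up to a constant. Let $\phi=z^{2d}(1+\cdots)dz$ be the one just found. It does not depend on $N$ or on $p_2,\dots,p_N$, and it equals $\phi_D$ when $\delta$ is half-integral. Define $\varepsilon_k$ from $\phi$ by (\ref{eps}). The ratio $\Theta^2/(\Delta^2\prod_j\phi(p_j))$ is symmetric in the $p_j$ and independent of $p_1$. Hence it is a non-zero constant.

Now let all $p_j$ be near $\infty$, and put $z_j=z(p_j)$ and $T_k=\sum_jz_j^k/k$. Then $\sum_j\int_\infty^{p_j}du=U(T)$. By (\ref{E}),
\[\prod_{i<j}\tilde E(z_i,z_j)\prod_j\tilde E(z_j,0)^{-N}=e^{Q(T)/2}.\]
Taking a square root and using (\ref{Q}), we obtain
\[\frac{\det\bigl(z_j^{N+d}\psi_i(p_j)\bigr)}{\prod_{i<j}(z_i-z_j)}=c_N\exp\Bigl(-\frac12\sum_k\varepsilon_kT_k+\frac12q(T)\Bigr)\sigma_D(U(T)),\qquad c_N\ne0 .\]
By the Cauchy--Binet formula and the bialternant formula for Schur functions, the left side equals $Z(T)$. Putting $z_{N+1}=0$ in the identity for $N+1$ shows that $c_{N+1}=c_N$. The first $N$ power sums of $z_1,\dots,z_N$ are algebraically independent, and $N$ is arbitrarily large. So the identity holds for independent variables $T_k$. \hfill$\square$

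\end{document}
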